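\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand\thelemma{\unskip}
\renewcommand\thetheorem{\unskip}
\newcounter{remark}
\newenvironment{remark}{\par\addvspace{2mm}\refstepcounter{remark}%
  \textbf{Remark~\theremark.}\ }{\par\addvspace{2mm}}
\newenvironment{proof}{\par\emph{Proof:}\ }{\ $\bigtriangleup$\par\addvspace{2mm}}

\begin{document}

\begin{center}
{\LARGE A short proof of the embedding in a perfect code}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand\abstractname{}
\begin{abstract}
We give a short proof that every binary $1$-error-correcting code of length $m$
is a shortened $1$-perfect code of length $2^m-1$; the same construction also
achieves a length less than $8m^2$.
\end{abstract}

Given a binary $1$-error-correcting code $C$ of length $m$, we will write down a
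$1$-perfect code $P$ of length $n=2^m-1$ whose words ending in $n-m$ zeros are
exactly the words of $C$ padded with zeros.

The existence of such a code is the theorem of Avgustinovich and Krotov \cite{AK}.
As they observed, it implies the embedding theorems for partial Steiner triple and
quadruple systems \cite{Tre,Gan}. Romanov \cite{Rom} carried their method over to
ternary codes and to $q$-ary codes with distance $5$, and Krotov and Sotnikova
\cite{KS} to $1$-error-correcting codes over all finite fields. Our code $P$ differs
from the code of \cite{AK} and is verified by one short lemma and a count.
The proof does not depend on the two remarks that follow it. The first of them
makes the length quadratic, and the second checks the particular code of \cite{AK} as well.

Notation:
\begin{itemize}
\item $F^m$ is the space of binary words of length $m$ over $GF(2)$.
A \emph{ball} consists of all words at Hamming distance at most $1$ from its center.
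\item A nonempty set of words is a \emph{$1$-code} if its distinct words are at
distance at least $3$. It is \emph{$1$-perfect} if every ball contains exactly
one of its words.
\item We assume $m\ge 3$. (For $m\le 2$, a $1$-code is a single word, and a translate
of $\{0\}$ or $\{000,111\}$ gives the embedding.)
\item $V:=F^{m-1}$; Greek letters stand for its elements.
\item $X$ is the space of binary words whose coordinates are indexed by
$V\setminus\{0\}$. Its unit vectors are $e_\alpha$, and $e_0:=0$. So,
$\alpha\mapsto x+e_\alpha$ is a bijection from $V$ onto the ball centered at $x\in X$.
\item The \emph{syndrome} is the linear map $\sigma:X\to V$ with
$\sigma(e_\alpha)=\alpha$ for all $\alpha\in V$.
\item The first $m$ coordinates of $X$ are indexed by the $m-1$ natural basis vectors
of $V$ and their sum. Any $m-1$ of these $m$ indices are linearly independent.
We regard $F^m$ as a subspace of $X$ by appending zeros.
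\item A word of length $n=(|V|-1)+|V|$ is written as a pair $(x,Y)$, where $x\in X$ and
$Y\subseteq V$ is the support of the last $|V|$ coordinates.
\item The set
$$
H:=\Bigl\{(x,Y) \Bigm| |Y| \mbox{ is odd},\ \sigma(x)=\sum_{\alpha\in Y}\alpha\Bigr\}
$$
is a coset of the Hamming code with check columns $(\alpha,0)$, $\alpha\ne0$, and
$(\alpha,1)$, $\alpha\in V$. Hence $H$ is $1$-perfect.
\item For $c\in F^m$ and $Y\subseteq V$,
$$
f_c(Y):=c+\sum_{\alpha\in Y}e_{\alpha+\sigma(c)}\ \in X .
$$
\end{itemize}

For fixed $c$, the words $(f_c(Y),Y)$ with $|Y|$ of a given parity form a translate of a
linear component of the Hamming code. Switching such components goes back to
Vasil'ev \cite{Vas}, and switching in several directions at once to Etzion and Vardy
\cite{EV}. The idea of switching one component for each word of $C$ is from \cite{AK}.
Taking all directions outside a hyperplane, with $C$ placed in a face that misses the
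initial code, is a device of \cite{KS}, where it gives the length $2^{m+1}-1$ in the
binary case.

The main work in \cite{AK,Rom,KS} is to show that the components are disjoint, which
is done by studying the linear span of two of them on planes of the projective space.
We avoid this step by writing all components as graphs of functions of the same
argument $Y$. It is then enough to compare two values at a single $Y$.

\begin{lemma}
If $c,c'\in F^m$ are at distance at least $3$, then $f_c(Y)\ne f_{c'}(Y)$ for every
$Y\subseteq V$.
\end{lemma}
\begin{proof}
Suppose that $f_c(Y)=f_{c'}(Y)$, and put $\delta:=\sigma(c+c')$. Then
\begin{equation}\label{eq:pairs}
c+c'=\sum_{\alpha\in Y}\bigl(e_{\alpha+\sigma(c)}+e_{\alpha+\sigma(c')}\bigr).
\end{equation}
Each summand has the form $e_\beta+e_{\beta+\delta}$, so any two summands either coincide
or have disjoint supports. Therefore, the support of $c+c'$ contains that of some nonzero
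summand $u$. Since $\sigma(u)=\delta$, the word $c+c'+u$ has zero syndrome. Its support
consists of at most $m-1$ of the first $m$ indices, and these are linearly independent.
Thus $c+c'=u$ has weight at most $2$, a contradiction.
\end{proof}

\begin{theorem}
Let $C\subset F^m$ be a $1$-code, and for $i=0,1$ let
$$
T_i:=\{(f_c(Y),Y)\mid c\in C,\ Y\subseteq V,\ |Y|\equiv i \bmod 2\}.
$$
Then $P:=(H\setminus T_1)\cup T_0$ is a $1$-perfect code of length $n=2^m-1$, and
\begin{equation}\label{eq:face}
C=\{c\in F^m\mid (c,0^{n-m})\in P\}.
\end{equation}
\end{theorem}
\begin{proof}
For odd $|Y|$ we have
$\sigma(f_c(Y))=(1+|Y|)\sigma(c)+\sum_{\alpha\in Y}\alpha=\sum_{\alpha\in Y}\alpha$.
So $T_1\subseteq H$, while $T_0\cap H=\emptyset$ by parity.

Let $B$ be the ball centered at $(x,Y)$, and let $c\in C$. The word $(f_c(Y),Y)$ lies
in $B$ if and only if $x=f_c(Y)+e_\beta$ for some $\beta\in V$, which is then unique.
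A word $(f_c(Y'),Y')$ with $Y'\ne Y$ lies in $B$ if and only if $Y'$ differs from $Y$
in a single element $\alpha$ and $x=f_c(Y')=f_c(Y)+e_{\alpha+\sigma(c)}$.
This is the same condition, with $\beta=\alpha+\sigma(c)$.
Hence $c$ contributes to $B$ either no word or exactly two, one from $T_0$ and one from
$T_1$. By the Lemma, different $c$ contribute different words.
So $|B\cap T_0|=|B\cap T_1|$, and $|B\cap P|=|B\cap H|=1$.

Finally, the words of $P$ with $Y=\emptyset$ are exactly
$(f_c(\emptyset),\emptyset)=(c,\emptyset)$, $c\in C$. This gives (\ref{eq:face}).
\end{proof}

\begin{remark}\label{r:quad}
Apart from the length $2|V|-1$, the choice of $V$ and of the first $m$ indices matters
only in the Lemma, and a much smaller $V$ will do. Choose $k$ with $m<2^k\le 2m$, let
$V:=GF(2^k)^2$, and index the first $m$ coordinates by $(t,t^3)$ for $m$ distinct nonzero
$t\in GF(2^k)$. These are check columns of the double-error-correcting BCH code \cite{MS}.
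No three or four of them sum to zero, because for distinct $r,s,t$
$$
r^3+s^3+t^3+(r+s+t)^3=(r+s)(r+t)(s+t)\ne0 .
$$
If (\ref{eq:pairs}) holds, then the support of $c+c'$, being of size at least $3$,
contains the disjoint supports of two nonzero summands. The sum of these two has weight
$3$ or $4$ and syndrome $\delta+\delta=0$, which is impossible. So the Lemma remains true,
and $C$ is embedded, in the sense of (\ref{eq:face}), in a $1$-perfect code of length
$2^{2k+1}-1<8m^2$.
\end{remark}

\begin{remark}
The same count verifies the particular code $P(C)$ of \cite{AK}, defined for $0\in C$,
if the Lemma is replaced by the parity test of that paper.
Take $V:=F^m$, so that $X$ itself has length $n$, and index the first $m$ coordinates by the
natural basis. Write $\bar\iota\in X$ for $\iota\in V$ padded with zeros; then
$\sigma(\bar\iota)=\iota$. For $\iota\in C$, let $L_\iota$ be the span of all
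$e_\beta+e_{\beta+\iota}$, and put $S_\iota:=\bar\iota+L_\iota$. For $\iota\ne0$, the linear
component of \cite{AK} is $R_\iota=L_\iota\cap\ker\sigma$. The code $P(C)$ is obtained from
the Hamming code $\ker\sigma$ by replacing, for each nonzero $\iota\in C$, the part
$R_\iota+\bar\iota+e_\iota$ of $S_\iota$ (syndrome $0$) by the remaining part
$R_\iota+\bar\iota$ (syndrome $\iota$).

Since $e_\beta+e_\gamma\in L_\iota$ exactly when $\gamma\in\{\beta,\beta+\iota\}$,
a ball that meets $S_\iota$, $\iota\ne0$, contains one word from each part.
For distinct $\iota,\kappa\in C$, take an index $\pi$ in the support of
$\bar\iota+\bar\kappa$. The nonzero vectors of $\langle\iota,\kappa\rangle$ have weight at
least $3$, so the coset $\pi+\langle\iota,\kappa\rangle$ contains neither $0$ nor a second
basis vector. On this coset, $\bar\iota+\bar\kappa$ has weight $1$, whereas every word of
$L_\iota+L_\kappa$ has even weight. Hence $S_\iota\cap S_\kappa=\emptyset$.
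It follows that $P(C)$ is $1$-perfect and, as $S_0=\{0\}$, retains the zero word.
So it contains $\bar\iota$ for every $\iota\in C$. It contains no other $\bar\iota$,
because all its syndromes lie in $C$.
\end{remark}

Avgustinovich and Krotov asked for the least $n(m)$ such that all $1$-codes of length $m$
embed in $1$-perfect codes of length $n(m)$. They noted a linear lower bound and the upper
bound $2^m-1$. Remark~\ref{r:quad} gives $n(m)<8m^2$, and we are not aware of an earlier
polynomial bound. We do not know whether $n(m)=O(m)$.

\end{document}
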